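\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\boldsymbol{\mathcal S}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathbf V}
\newcommand{\Ds}{\mathbf D^{\ast}}
\newcommand{\Du}{\mathbf D^{\mathrm u}}
\newcommand{\Dd}{\mathbf D^{\mathrm d}}
\newcommand{\tth}{\mathtt h}
\newcommand{\ttb}{\mathtt b}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
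\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Sc}{\mathsf{Score}}

\title{Shredded spheres and causal random maps\\ with prescribed face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"ornberg, Curien and Stef\'ansson showed that causal random maps whose face weights have a power tail of index $\alpha\in(1,2)$ converge to the stable shredded sphere. We prove an invariance principle for causal maps with prescribed face degrees. The limit is the shredded sphere coded by a bridge with exchangeable increments. Its Brownian part is arbitrary, and its jumps need only satisfy a mild condition, which holds whenever they are $p$-summable for some $p<2$. The convergence is in the Gromov--Hausdorff--Prokhorov sense. As a consequence we obtain the scaling limit of critical Boltzmann causal maps in the whole domain of attraction of every stable law of index $\alpha\in(1,2]$, including the conjectured collapse to a segment when the variance is finite. The proof uses neither self-similarity nor independence of increments.
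\end{abstract}

\section{Introduction}

\subsection{Universality in random planar geometry}
Large uniform quadrangulations converge after rescaling to the Brownian sphere \cite{LG,Mie13}. Boltzmann maps with heavy-tailed faces, introduced in \cite{LGM}, converge to the stable carpets and gaskets \cite{CMR}. A strong way to test the universality of such limits is to fix the whole list of face degrees, and to ask which features of this list remain visible at large scale. This was done for trees by Broutin and Marckert \cite{BM}, and for looptrees and bipartite maps by Marzouk \cite{Mar}. When some degrees are macroscopic, the limits are built from processes with exchangeable increments. In that regime the convergence of maps in \cite{Mar} holds along subsequences. We study the same question for causal maps and identify the limit.

\subsection{Causal maps}
Causal triangulations were introduced by Ambj\o rn and Loll \cite{AL} as a model of quantum gravity with a preferred time direction. Curien, Hutchcroft and Nachmias \cite{CHN} proved that the infinite causal maps built from critical trees of finite variance rescale to a half-line.

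Large faces prevent this collapse. Bj\"ornberg, Curien and Stef\'ansson \cite{BCS} considered the causal maps dual to the hard multimer configurations of Di Francesco and Guitter \cite{DG}. They took Boltzmann weights given by a centred law $\mu$ such that
\begin{equation}\label{eq:tail}
\mu([k,\infty))\sim|\Gamma(1-\alpha)|^{-1}k^{-\alpha},\qquad \alpha\in(1,2).
\end{equation}
Their Theorem~1.1 states that the map of size $n$, rescaled by $n^{-1/\alpha}$, converges in the Gromov--Hausdorff sense to the \emph{stable shredded sphere} $\Sh_\alpha$. They conjecture that the limit is a segment when $\mu$ has finite variance, and indicate without proof that the subadditive method of \cite{CHN} can be adapted to the Brownian case \cite[Section 4.4]{BCS}. We know of no scaling limit for this model outside \eqref{eq:tail}.

\subsection{Hard multimers with prescribed lengths and their scaling limits}
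We define the model through its coding walk \cite[Section 2.1]{BCS}. An \emph{excursion} is a walk $w=(w_0,\dots,w_N)$ with steps in $\{-1,0,1,\dots\}$ which starts at $0$ and first hits $-1$ at time $N$. On the cylinder $(\R/N\Z)\times\R$, draw the horizontal circles of heights $0,1,\dots,\max w$, called \emph{time-slices}. For each $j$ with $w_j\ge w_{j-1}$, draw the \emph{multimer} $\{j\}\times[w_{j-1},w_j]$. The vertices of the \emph{causal map} $G(w)$ are the connected components of the complement of this drawing. Two of them are adjacent when they share a piece of a time-slice. A multimer of length $\ell$ corresponds to a face of $G(w)$ of degree $2(\ell+1)$.

We equip $G(w)$ with the graph distance and the uniform probability measure on its vertices. We write $c\cdot G(w)$ when distances are multiplied by $c$.

For each $n$, fix a finite list of integers $\ell_{n,1}\ge\ell_{n,2}\ge\dots\ge0$. Let $\G_n=G(w)$, where $w$ is uniform among the excursions whose non-negative steps form this list. Put $\ell_{n,i}=0$ beyond the end of the list, and assume that
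\begin{equation}\label{eq:deg}
\sigma_n^2:=\sum_i\ell_{n,i}(\ell_{n,i}+1)\longrightarrow\infty,\qquad
\frac{\ell_{n,i}}{\sigma_n}\longrightarrow\theta_i\quad\text{for all } i\ge1 .
\end{equation}
The second condition always holds along a subsequence. Define $\theta_0\ge0$ by $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$.

More generally, a \emph{parameter} is a non-zero square-summable sequence $\theta=(\theta_i)_{i\geq 0}$ with $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$. It defines the bridge
\begin{equation}\label{eq:X}
X^\theta(t)=\theta_0\,\beta(t)+\sum_{i\ge1}\theta_i\big(\mathbf 1_{\{U_i\le t\}}-t\big),\qquad t\in[0,1],
\end{equation}
where $\beta$ is a Brownian bridge, the $U_i$ are uniform on $[0,1]$, and all of them are independent. Put $v(\delta)=\sum_{i\ge1}(\theta_i\wedge\delta)^2$. Our only assumption on $\theta$ is
\begin{equation}\tag{H}\label{H}
\theta_1=0\qquad\text{or}\qquad\inf_{K\ge2}\ \liminf_{\delta\to0}\frac{v(\delta)}{v(K\delta)}=0 .
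\end{equation}
It does not involve $\theta_0$. If it fails, there is $c>0$ such that for every $K\geq 2$ we have $v(\delta)\ge c\,v(K\delta)$ for small $\delta$. Iterating this gives $v(\delta)=\delta^{o(1)}$. Since $v(\delta)\le\delta^{2-p}\sum_{i\geq 1}\theta_i^p$ for $0<p<2$, we see that
\begin{equation}\label{eq:lp}
\text{\eqref{H} holds as soon as }\textstyle\sum_i\theta_i^p<\infty\text{ for some }p\in(0,2) .
\end{equation}
The shredded sphere $\Sh(f)$ coded by a function $f$ is defined in the next subsection.

\begin{theorem}[Prescribed face degrees]\label{thm:main}
If \eqref{eq:deg} and \eqref{H} hold, then
\[
\sigma_n^{-1}\cdot\G_n\xrightarrow[n\to\infty]{(d)}\Sh(X^\theta)
\]
for the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

Thus the small faces affect the limit only through their contribution to $\sigma_n$. The limit is almost surely a segment if and only if $\theta_2=0$, see Proposition~\ref{prop:segment}.

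The Boltzmann map $\G^\mu_n$ of \cite{BCS} is $G(w)$, where $w$ is a random walk with step law $\mu$ on $\{-1,0,1,\dots\}$, conditioned to first hit $-1$ at time $n+1$. So that it is defined for all large $n$, we assume that $\gcd\{k+1:\mu_k>0\}=1$.

\begin{theorem}[Boltzmann maps]\label{thm:boltz}
Let $\mu$ be centred and let $\alpha\in(1,2]$. Suppose that the sum of $n$ independent variables of law $\mu$, divided by $r_n$, converges to the law with Laplace transform $e^{\lambda^\alpha}$. Then $r_n^{-1}\cdot\G_n^\mu$ converges in distribution, for the Gromov--Hausdorff--Prokhorov topology, to the shredded sphere coded by the normalized $\alpha$-stable excursion. For $\alpha<2$ this is $\Sh_\alpha$, and for $\alpha=2$ it is a segment.

In particular, if $\mu$ has variance $\sigma^2\in(0,\infty)$, then $n^{-1/2}\cdot\G^\mu_n$ converges to $[0,\sigma\max\mathbf e]$ equipped with the occupation measure of $\sigma\mathbf e$, where $\mathbf e$ is the standard Brownian excursion.
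\end{theorem}

Theorem~1.1 of \cite{BCS} is the special case \eqref{eq:tail}, with the measures forgotten.

\subsection{Gluing two trees without scale invariance}\label{sec:def}
We recall the two metrics of \cite{BCS}, written on the circle $\T=\R/\Z$. A \emph{coding function} is a $1$-periodic c\`adl\`ag function $f$ with no negative jumps. Bridges and excursions are extended periodically. For real $s\le t$ set
\[
\Du(s,t)=f(s)+f(t)-2\inf_{[s,t]}f,\qquad \Dd(s,t)=2\sup_{[s,t]}f-f(s)-f(t).
\]
Let $\Ds$ be the largest pseudo-distance on $\T$ such that $\Ds(s,t)\le\Du(s,t)\wedge\Dd(s,t)$ for all real $s\le t$. It glues the tree below $f$ to the tree above $f$. The \emph{shredded sphere} $\Sh(f)$ is the completion of $\T/\{\Ds=0\}$. It carries the image of Lebesgue measure under the projection $\pi:\T\to\Sh(f)$. It is unchanged when $f$ is translated in time or in space. For the stable excursion it is the space $\Sh_\alpha$ of \cite{BCS}.

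The \emph{slit} at a jump time $u$ is the interval $[f(u-),f(u)]$. A real function $g$ on a compact interval is \emph{admissible} if its total variation $\Var(g)$ is finite and $g(u)\notin(f(u-),f(u))$ for every $u$. No continuity is required. For $s<t<s+1$ let
\begin{align*}
\V^{\to}(s,t)&=\inf\{\Var(g): g\text{ admissible on }[s,t],\ g(s)=f(s),\ g(t)=f(t)\},\\
\V(s,t)&=\V^\to(s,t)\wedge\V^\to(t,s+1),
\end{align*}
and let $\V(s,s)=0$. As in \cite{BCS}, the rescaled graph distances are asymptotically between $\V$ and $\Ds$. The problem is therefore to prove that $\V=\Ds$. This equality can fail for a deterministic function \cite[Remark 3.2]{BCS}.

In the stable case, \cite{BCS} encode a path by a word on two letters, which records whether it passes above or below certain jumps. A union bound over words gives $\Ds\le C\,\V$. A bootstrap in the manner of Gwynne and Miller \cite{GM} then gives $C=1$. The estimates rest on the exact law of the undershoot of a stable process.

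We keep the words and the union bound, but use a different exploration and no bootstrap. The proof has three ingredients.
\begin{enumerate}
\item At almost every height, the $\Ds$-cost of moving horizontally is at most the sum of the detours around the slits that are met. In particular the Brownian part costs nothing.
\item An admissible path is replaced by a \emph{lazy} path, which changes height only when it is more than $\delta$ deep inside a slit. A function of bounded variation makes only $o(1/\delta)$ reversals of size $\delta$. Hence the word of the lazy path has entropy $o(1/\delta)$.
\item Along a fixed word, the shallow slits cost much less than the deep ones, except with probability exponentially small in $1/\delta$. This comes from a combinatorial identity for walks with exchangeable steps.
\end{enumerate}
Condition \eqref{H} enters only in the third step. We have not been able to remove it. It fails, for instance, when $\theta_i$ is proportional to $1/(\sqrt i\log(i+1))$.

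\begin{question}
Does Theorem~\ref{thm:main} hold without \eqref{H}?
\end{question}

\section{Coding walks and bounds on distances}
This section reduces both theorems to the inequality $\Ds\le\V$. It follows the scheme of \cite[Section 2]{BCS}, with bridges in place of excursions and with the measures added.

\subsection{Scaling limit of the coding walk}
A \emph{discrete bridge} is a walk $W$ from $0$ to $-1$ whose $N$ steps are exchangeable and lie in $\{-1,0,1,\dots\}$. By the cycle lemma, exactly one of the $N$ cyclic shifts of its steps gives an excursion. We call it the excursion of $W$. It is uniform given the multiset of steps.

We use two results of Kallenberg \cite[Theorems 16.21 and 16.23]{Kal}. First, a non-zero c\`adl\`ag bridge from $0$ to $0$ with exchangeable increments and no negative jumps has the form \eqref{eq:X}, for a random parameter independent of $\beta$ and the $U_i$. Second, let $W^n$ be discrete bridges obtained by ordering deterministic lists of $N_n$ steps uniformly at random, and let $r_n\to\infty$. Suppose that the $i$-th largest step divided by $r_n$ tends to $\theta_i$ for each $i\geq1$, and that the sum of the squared steps divided by $r_n^2$ tends to $\sum_{i\ge0}\theta_i^2$. Then
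\begin{equation}\label{eq:bridge}
\big(r_n^{-1}W^n_{\lfloor N_nt\rfloor}\big)_{t\in[0,1]}\xrightarrow[n\to\infty]{(d)}X^\theta
\end{equation}
in the Skorokhod topology.

Every parameter arises in this way, with $r_n=n$. Take the non-zero integers $\lfloor n\theta_i\rfloor$, $i\geq1$, and $\lfloor\theta_0^2n^2/2\rfloor$ further steps $+1$. Add enough steps $-1$ to make the sum $-1$, and at most three steps $0$ to make $N_n$ divisible by $4$. The condition on the squares holds because $n^{-2}\sum_{i\geq1}\lfloor n\theta_i\rfloor\to0$ by dominated convergence. We call these walks the \emph{standard approximations} of $X^\theta$.

Given an excursion $w$, extend $(w_j)_{0\le j<N}$ to an $N$-periodic sequence $\bar w$. Let $x_j$ be the vertex of $G(w)$ which contains the point $(j+\frac12,\bar w_j-\frac12)$. Call $j\in\{0,\dots,N-1\}$ a \emph{descent} if $w_{j+1}=w_j-1$. The walk crosses the layer between two consecutive time-slices alternately upwards and downwards, and its last step corresponds to the bottom vertex. So $j\mapsto x_j$ is a bijection from the descents to the vertices other than the top one.

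Let $w^n$ be excursions with $N_n$ steps, let $r_n\to\infty$, and let $f$ be a coding function. We consider the following situation. There are constants $c_n$, and increasing homeomorphisms $\psi_n$ of $\R$ with $\psi_n(t+1)=\psi_n(t)+N_n$, such that
\begin{align}
&f_n(t):=r_n^{-1}\bar w^n_{\lfloor\psi_n(t)\rfloor}-c_n\longrightarrow f(t)\quad\text{uniformly in }t,\label{eq:unif}\\
&\nu_n\longrightarrow\mathrm{Leb}\quad\text{weakly on }\T,\label{eq:meas}
\end{align}
where $\nu_n$ is the uniform measure on the points $\psi_n^{-1}(j+\frac12)$ with $j$ a descent.

\begin{lemma}\label{lem:coupling}
Let $W^n$ be discrete bridges satisfying \eqref{eq:bridge}, where $r_n\to\infty$ and $\theta$ may be random. Their excursions can be coupled with $f=X^\theta$ so that \eqref{eq:unif} and \eqref{eq:meas} hold almost surely.
\end{lemma}
\begin{proof}
Since $X^\theta$ is not constant, the number of steps $-1$ in $W^n$ tends to infinity in probability. Given this number, their positions form a uniform subset of $\{1,\dots,N_n\}$. After division by $N_n$, their empirical measure therefore tends to Lebesgue measure in probability. By Skorokhod's representation theorem we may assume that this convergence and \eqref{eq:bridge} are almost sure. Let $\lambda_n$ be the time changes of $[0,1]$ which realize \eqref{eq:bridge}. They tend uniformly to the identity.

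If the excursion is the shift of $W^n$ at $k_n$, then $\bar w^n_{k-k_n}-(W^n_k-W^n_{k_n})\in\{-1,0\}$ for $0\le k<N_n$. It suffices to take $\psi_n=N_n\lambda_n-k_n$ on $[0,1]$ and $c_n=-W^n_{k_n}/r_n$.
\end{proof}

\subsection{Upper and lower bounds}
Let $d_n(s,t)$ be $r_n^{-1}$ times the graph distance between $x_{\lfloor\psi_n(s)\rfloor}$ and $x_{\lfloor\psi_n(t)\rfloor}$. This is a pseudo-distance on $\T$.

\begin{proposition}[Bounds on distances]\label{prop:bounds}
Under \eqref{eq:unif}, for all $s,t\in\T$,
\[
\V(s,t)\le\liminf_n d_n(s,t)\le\limsup_n d_n(s,t)\le\Ds(s,t).
\]
\end{proposition}
\begin{proof}
For $i\le j$, one can travel from $x_i$ to $x_j$ by moving vertically to height $\min_{[i,j]}\bar w-\frac12$, then horizontally, then vertically again. This meets no multimer. The same holds with the height $\max_{[i,j]}\bar w+\frac12$. Counting the time-slices crossed gives, for $s\le t$,
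\begin{equation}\label{eq:upper}
d_n(s,t)\le\Du_{f_n}(s,t)\wedge\Dd_{f_n}(s,t)+2/r_n .
\end{equation}
So $\limsup_n d_n$ is a pseudo-distance bounded by $\Du\wedge\Dd$, and hence by $\Ds$.

For the lower bound let $s<t<s+1$, $i=\lfloor\psi_n(s)\rfloor$ and $j=\lfloor\psi_n(t)\rfloor$. Work along a subsequence which realizes the lower limit. Draw a geodesic from $x_i$ to $x_j$ using vertical unit segments and horizontal segments at half-integer heights. The resulting curve avoids the multimers, and its vertical variation is the graph distance. Lift it to the plane, starting at abscissa $i+\frac12$. It ends at abscissa $j+\frac12+kN_n$ for some $k\in\Z$.

Suppose that $k\ge0$ for infinitely many $n$. For $u\in(s,t)$, let $g_n(u)$ be the height of the curve when it first reaches the abscissa $\psi_n(u)$, truncated to $[i+\frac12,j+\frac12]$. Let $g_n(s)$ and $g_n(t)$ be the heights of its ends. Rescale all these heights as in \eqref{eq:unif}. Then $\Var(g_n)\le d_n(s,t)$. By Helly's theorem a subsequence converges pointwise to some $g$, with $g(s)=f(s)$, $g(t)=f(t)$ and $\Var(g)\le\liminf d_n(s,t)$.

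If $f$ jumps at $u\in(s,t)$, then for large $n$ there is a multimer at $\psi_n(u)$, whose rescaled ends tend to $f(u-)$ and $f(u)$. So $g$ is admissible and $\V^\to(s,t)\le\liminf d_n(s,t)$. If instead $k<0$ for infinitely many $n$, the same argument from right to left bounds $\V^\to(t,s+1)$.
\end{proof}

\begin{proposition}\label{prop:ghp}
Assume \eqref{eq:unif}, \eqref{eq:meas} and $\Ds\le\V$. Then $r_n^{-1}\cdot G(w^n)\to\Sh(f)$ in the Gromov--Hausdorff--Prokhorov sense.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bounds}, $d_n\to\Ds$ pointwise. Given $\eps>0$, cut $\T$ into finitely many half-open arcs on which $f$ oscillates by at most $\eps$. Each arc has $\Ds$-diameter at most $2\eps$, so $\Sh(f)$ is compact. By \eqref{eq:upper}, its $d_n$-diameter is at most $2\eps+o(1)$. Hence $d_n\to\Ds$ uniformly.

The relation $\{(x_{\lfloor\psi_n(t)\rfloor},\pi(t)):t\in\T\}$ thus has vanishing distortion. It covers a dense subset of $\Sh(f)$ and every vertex except the top one. So it extends to a correspondence with vanishing distortion. The image of $\nu_n$ is carried by this relation, and couples $\pi_*\nu_n$ with the uniform measure on the vertices other than the top one. The mass of the top vertex tends to $0$ by \eqref{eq:meas}. By the description of the Gromov--Hausdorff--Prokhorov distance through correspondences and couplings \cite[Proposition 6]{Mie09}, the distance from $r_n^{-1}\cdot G(w^n)$ to $(\Sh(f),\pi_*\nu_n)$ tends to $0$. Finally $\pi$ is continuous wherever $f$ is, so $\pi_*\nu_n\to\pi_*\mathrm{Leb}$.
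\end{proof}

\section{The equality $\V=\Ds$ for exchangeable increments}

\begin{theorem}\label{thm:VD}
If the parameter $\theta$ satisfies \eqref{H}, then almost surely $\V=\Ds$ for $X^\theta$.
\end{theorem}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order uniformly at random the list $(\ell_{n,i})$ together with $1+\sum_i\ell_{n,i}$ steps $-1$. The excursion of this discrete bridge codes $\G_n$. Its squared steps sum to $\sigma_n^2+1$, so \eqref{eq:bridge} holds with $r_n=\sigma_n$. Apply Lemma~\ref{lem:coupling}, Theorem~\ref{thm:VD} and Proposition~\ref{prop:ghp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boltz}]
The $\mu$-walk conditioned to be at $-1$ at time $n+1$ is a discrete bridge, and its excursion codes $\G_n^\mu$. After rescaling by $r_n$ it converges to the $\alpha$-stable bridge \cite[Section 4]{Duq}. The latter is $X^\theta$ for a random $\theta$, where $\theta_1,\theta_2,\dots$ are its ranked jumps.

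On each half of $[0,1]$, the law of the increments of the stable bridge is absolutely continuous with respect to that of the stable process \cite[Chapter VIII.3]{Ber96}. So $\sum_i\theta_i^p<\infty$ for $p>\alpha$ when $\alpha<2$, and $\theta_1=0$ when $\alpha=2$. By \eqref{eq:lp}, Theorem~\ref{thm:VD} applies conditionally on $\theta$. Lemma~\ref{lem:coupling} and Proposition~\ref{prop:ghp} give convergence to $\Sh(X^\theta)$.

The cyclic shift of the stable bridge at its minimum is the normalized excursion \cite{Cha}, and this shift does not change $\Sh$. For $\alpha=2$ the excursion is $\sqrt2\,\mathbf e$. It has no slits, so $\Ds(s,t)=\V(s,t)=\sqrt2\,|\mathbf e(s)-\mathbf e(t)|$. When the variance is finite, $r_n=\sigma\sqrt{n/2}$.
\end{proof}

We turn to Theorem~\ref{thm:VD} and write $X=X^\theta$. Applying Lemma~\ref{lem:coupling} and Proposition~\ref{prop:bounds} to the standard approximations gives
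\begin{equation}\label{eq:easy}
\V\le\Ds\quad\text{almost surely, for every parameter }\theta.
\end{equation}
The rest of the section proves the reverse inequality.

\subsection{Moving horizontally at almost every height}
We need distances between points off the graph of $X$. Consider finite chains of moves in $\T\times\R$. A vertical move from $(t,y)$ to $(t,y')$ costs $|y-y'|$. A horizontal move between $(s,y)$ and $(t,y)$, with $s\le t$ real, is free. It is allowed, in either direction, only if $y\le\inf_{[s,t]}X$ or $y\ge\sup_{[s,t]}X$. Let $d$ be the pseudo-distance given by the infimum of the costs of chains.

\begin{lemma}\label{lem:d}
We have $\Ds(s,t)\le d\big((s,X(s)),(t,X(t))\big)$ for all $s,t$.
\end{lemma}
\begin{proof}
Take a chain between the two points. Split each vertical move which crosses the graph of $X$ at the crossing point. Then cut the chain at all its visits to the graph. No move now joins a point strictly below the graph to a point strictly above it. So within each piece, either all horizontal moves satisfy $y\le\inf X$, or all satisfy $y\ge\sup X$.

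Lift a piece of the first kind to the plane, and let $a\le b$ be the abscissae of its ends. Its horizontal moves cover $(a,b)$, so it reaches a height at most $\inf_{[a,b]}X$. Its cost is therefore at least $\Du(a,b)\geq\Ds(a,b)$. The second kind is symmetric. Summing over the pieces proves the lemma.
\end{proof}

For an interval $I$, a time $u$ and a height $y$, define the costs of the detours
\[
\kappa_I(y)=2\min\Big(y-\inf_IX,\ \sup_IX-y\Big)^+,\qquad
\kappa_u(y)=2\min\big(y-X(u-),\ X(u)-y\big)^+ .
\]
Passing above or below the graph gives $d((s,y),(t,y))\le\kappa_{[s,t]}(y)$. Moreover,
\begin{equation}\label{eq:limits}
\kappa_{[t',t]}(y)\to\kappa_t(y)\ \text{ as }t'\uparrow t,\qquad
\kappa_{[s,s']}(y)\to0\ \text{ as }s'\downarrow s .
\end{equation}
Write $\osc(X,I)=\sup_IX-\inf_IX$. In the next lemma and proposition, a \emph{partition} is a finite partition of $[0,1)$ into intervals of the form $[a,b)$.

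\begin{lemma}\label{lem:qv}
Almost surely, $Z:=\inf_P\sum_{I\in P}\osc(X,I)^2=0$, where the infimum is over all partitions.
\end{lemma}
\begin{proof}
Write $\beta(t)=B(t)-tB(1)$ with $B$ a Brownian motion independent of the $U_i$. Fix $\eta>0$, and call a dyadic interval $I$ \emph{flat} if $\osc(B,I)^2\le\eta|I|$. This has a positive probability which does not depend on $I$. A fixed $t\in(0,1)$ therefore lies in infinitely many flat intervals with positive probability. By Blumenthal's zero-one law at $t$, it does so almost surely.

For $m\le m'$, consider the flat intervals of generation between $m$ and $m'$ and keep the maximal ones. Complete them into a partition with the $R$ uncovered dyadic intervals of generation $m'$. By the previous paragraph, $2^{-m'}\E[R]\to0$ as $m'\to\infty$. The flat intervals contribute at most $\eta$ to $\sum\osc(B,I)^2$. By Cauchy--Schwarz, the mean contribution of the others is at most
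\[
\E[R]^{1/2}\ \E\Big[\sum_{|I|=2^{-m'}}\osc(B,I)^4\Big]^{1/2}=C\big(2^{-m'}\E[R]\big)^{1/2}.
\]
Taking $m'$ large gives a partition $P_m$ of mesh at most $2^{-m}$, which depends only on $B$, such that $\E\sum_{I\in P_m}\osc(B,I)^2\le2\eta$.

Fix $k$ and let $J$ be the part of the sum in \eqref{eq:X} with $i>k$. The process $J(t)/(1-t)$ is a martingale. Doob's inequality and the stationarity of increments give $\E[\osc(J,I)^2]\le32|I|\sum_{i>k}\theta_i^2$ when $|I|\le\frac12$. This applies to the intervals of $P_m$, which are independent of $J$.

Now refine $P_m$ by adding the points $U_1,\dots,U_k$. For large $m$ each interval receives at most one point, so sums of squared oscillations at most double. On each interval of the refined partition, $X-\theta_0B-J$ is affine with slope $-\theta_0B(1)-\sum_{1\leq i\le k}\theta_i$. Its contribution vanishes with the mesh. Using $(a+b+c)^2\le3(a^2+b^2+c^2)$ and Fatou's lemma, we get
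\[
\E[Z]\le6\Big(2\eta\,\theta_0^2+32\sum_{i>k}\theta_i^2\Big).
\]
Let $\eta\to0$ and $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:regular}
Almost surely, Lebesgue-almost every height $y$ is \emph{regular}, meaning that
\[
d\big((s,y),(t,y)\big)\le\sum_{s<u\le t}\kappa_u(y)\qquad\text{for all }0\le s<t\le1 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:limits}, $d((a,y),(b,y))\le\kappa_{[a,b)}(y)+\kappa_b(y)$ for $a<b$. Cutting $[s,t]$ at the points of a partition $P$ gives
\[
d\big((s,y),(t,y)\big)\le\sum_{I\in P}\kappa_I(y)+\sum_{s<u\le t}\kappa_u(y).
\]
We have $\int\kappa_I(y)\,dy=\frac12\osc(X,I)^2$. By Lemma~\ref{lem:qv} we can choose partitions $P_j$ for which the first sum has integral at most $2^{-j}$. This sum then tends to $0$ for almost every $y$.
\end{proof}

An admissible path may run along exceptional heights. The next step replaces it by a path which uses only regular ones.

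\subsection{Lazy exploration of a path}
Fix $T\in(0,\frac12]$ and a scale $\delta\in(0,\frac16]$. Let $\zeta$ be uniform on $(0,1)$ and independent of $X$, and set $z=\delta^2\zeta$. The \emph{depth} of a height $y$ in a slit $[a,b]$ is $\min(y-a,b-y)^+$. The slit \emph{blocks} $y$ if this depth exceeds $\delta$. Only finitely many slits are long enough to block a height.

\subsubsection{Exploration along a fixed word}
Take a starting height $y_0\in\delta\Z-z$ and an infinite word $\omega=\omega_1\omega_2\cdots$ on the letters $\tth$ and $\ttb$. Set $\tau_0=0$. For $j\ge1$, let $\tau_j$ be the first time after $\tau_{j-1}$ at which a slit blocks $y_{j-1}$, and let
\[
y_j=\begin{cases}X(\tau_j)-z&\text{if }\omega_j=\tth,\\ X(\tau_j-)-z&\text{if }\omega_j=\ttb.\end{cases}
\]
Stop at time $T$, and let $k$ be the number of blocking times in $(0,T]$. For a jump time $u\in(0,T]$, let $\rho_u$ be the depth, in the slit at $u$, of the height held just before $u$. Define the \emph{moves} and the \emph{error} of the exploration by
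\[
\xi_j=|y_j-y_{j-1}|\quad(1\le j\le k),\qquad \Err=\sum_{0<u\le T}2\rho_u\mathbf 1_{\{\rho_u\le\delta\}} .
\]
Since $z\le\delta/2$,
\begin{equation}\label{eq:move}
\xi_j\ge\rho_{\tau_j}-z\ge\rho_{\tau_j}/2 .
\end{equation}
The heights of all these explorations lie in a countable set determined by $X$ and $\delta$, translated by $-z$. So for each fixed $\delta$ they are almost surely all regular. We work on this event.

\subsubsection{The word of an admissible path}
Let $M\ge1$, and let $g$ be admissible on $[0,T]$ with $|g(0)|\le M$ and $\Var(g)\le M$. Choose $y_0\in\delta\Z-z$ with $|y_0-g(0)|\le\delta$, and build a word along the exploration. Put $\omega_j=\tth$ if $g(\tau_j)\ge X(\tau_j)$, and $\omega_j=\ttb$ if $g(\tau_j)\le X(\tau_j-)$. After the last blocking time, repeat the last letter forever. If there is no blocking time, take a constant word. A \emph{switch} of $\omega$ is an index $j$ with $\omega_j\ne\omega_{j+1}$.

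\begin{lemma}\label{lem:lazy}
For this exploration we have $k\le3M/\delta$, $\sum_j\xi_j\le3M$ and
\[
d\big((0,g(0)),(T,g(T))\big)\le\Var(g)+\Err+14M\delta .
\]
\end{lemma}
\begin{proof}
The slit endpoint $y_j+z$ lies between $y_{j-1}$ and $g(\tau_j)$. Therefore
\[
\xi_j+|y_j-g(\tau_j)|\le|y_{j-1}-g(\tau_j)|+2z\le|y_{j-1}-g(\tau_{j-1})|+|g(\tau_j)-g(\tau_{j-1})|+2z .
\]
Summing over $j$ gives
\begin{equation}\label{eq:lazy}
\sum_{j\le k}\xi_j+|y_k-g(T)|\le\Var(g)+\delta+2zk .
\end{equation}
As $\xi_j\ge\delta-z$ and $\delta-3z\ge\delta/2$, we get $k\le2(M+\delta)/\delta\le3M/\delta$. So $zk\le3M\delta$, and \eqref{eq:lazy} gives $\sum_j\xi_j\le3M$.

To go from $(\tau_{j-1},y_{j-1})$ to $(\tau_j,y_j)$, first travel to $(t',y_{j-1})$ with $t'<\tau_j$. Since $y_{j-1}$ is regular, this costs at most the part of $\Err$ coming from $(\tau_{j-1},\tau_j)$. Next move vertically to $(t',y_j)$, at cost $\xi_j$. Finally travel to $(\tau_j,y_j)$. By \eqref{eq:limits}, as $t'\uparrow\tau_j$ this last cost is at most $\kappa_{\tau_j}(y_j)+o(1)\le2z+o(1)$. The stretch from $\tau_k$ to $T$ is also at a regular height. In total,
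\[
d\big((0,g(0)),(T,g(T))\big)\le\delta+\Err+\sum_{j\le k}\xi_j+2zk+|y_k-g(T)| .
\]
By \eqref{eq:lazy} this is at most $\Var(g)+\Err+2\delta+4zk$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:switch}
For fixed $g$, the word at scale $\delta$ has $o(1/\delta)$ switches as $\delta\to0$.
\end{lemma}
\begin{proof}
If $\omega_j\omega_{j+1}=\tth\ttb$, then $g(\tau_{j+1})<y_j-\delta\le g(\tau_j)-\delta$. If $\omega_j\omega_{j+1}=\ttb\tth$, then $g(\tau_{j+1})>y_j+\delta\ge g(\tau_j)+\delta/2$. The switches thus give successive intervals $[\tau_j,\tau_{j+1}]$ with disjoint interiors. On them, the increments of $g$ alternate in sign and have modulus at least $\delta/2$.

Given $\eta>0$, cut $[0,T]$ into $L$ cells such that the moduli of the increments of $g$ over the cells sum to at least $\Var(g)-\eta$. Suppose that a cell contains $r$ of our intervals. The positive and the negative variation of $g$ on this cell are then both at least $\lfloor r/2\rfloor\delta/2$. So the variation on the cell exceeds the modulus of the increment by at least $(r-1)\delta/2$. These excesses sum to at most $\eta$. Fewer than $L$ of our intervals are not contained in a cell. Hence there are at most $2L+2\eta/\delta$ switches, where $L$ does not depend on $\delta$.
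\end{proof}

\subsection{Probabilistic estimates for fixed words}
In this subsection we assume that $\sum_i\theta_i=\infty$, and we fix $\eps\in(0,1)$. The \emph{score} of an exploration is
\[
\Sc=\sum_{0<u\le T}\varphi(\rho_u),\qquad\text{where}\quad
\varphi(\rho)=\begin{cases}2\rho&\text{if }\rho\le\delta,\\-\eps\rho/2&\text{if }\rho>\delta.\end{cases}
\]
By \eqref{eq:move},
\begin{equation}\label{eq:score}
\Err\le\Sc+\eps\sum_j\xi_j .
\end{equation}
We shall show that the exponential of a multiple of the score behaves like a supermartingale.

For a centred L\'evy process with no negative jumps, the jumps across a given level are size-biased and meet that level at a uniform position \cite{Ber92}. The next lemma is a version of this fact for finitely many exchangeable steps. Its proof starts with the classical duality argument for ladder heights \cite[Chapter XII]{Fel}.

\begin{lemma}\label{lem:cross}
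Order finitely many labelled steps from $\{-1,0,1,\dots\}$ uniformly at random, and start the walk at $0$. Let step $i$ have size $\ell$, and let $0\le j<\ell$. Let $C_{i,j}$ be the event that the walk first becomes positive by taking step $i$ from the position $-j$. Let $R$ be the number of steps $-1$ which come after step $i$. Then
\[
\E\big[R\,\mathbf 1_{C_{i,j}}\big]=\P(\text{the walk visits }-j-1\text{ before it takes step }i).
\]
\end{lemma}
\begin{proof}
Reverse the order of the steps which precede $i$. This preserves $R$. It maps $C_{i,j}$ bijectively onto the event $C'$ that step $i$ is taken from $-j$ before any visit to $-j-1$.

Now fix a label $e$ of a step $-1$. Exchanging $i$ and $e$ maps $C'\cap\{e\text{ comes after }i\}$ bijectively onto the event that the walk first reaches $-j-1$ by the step $e$ and takes step $i$ later. Sum over $e$.
\end{proof}

For $K\ge2$ put
\[
q_i=\big(\tfrac{\theta_i}2\wedge K\delta\big)^2-\big(\tfrac{\theta_i}2\wedge\delta\big)^2,\qquad
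Q=\sum_{i\ge1}q_i\ \ge\ \tfrac14v(K\delta)-v(\delta).
\]
We use the second half of the bridge as a reservoir of steps, through the event
\[
A_\delta=\Big\{\inf_{[1/2,3/4]}X-X(\tfrac12)<-2K\delta\Big\}\cap\Big\{\sum_{i:\,U_i>3/4}q_i>Q/8\Big\}.
\]

\begin{proposition}\label{prop:word}
Suppose that $K\ge2$ and $\delta$ satisfy
\begin{equation}\label{eq:good}
v(K\delta)\ge20000\,v(\delta)/\eps .
\end{equation}
Let $\mathcal W$ be a deterministic finite set of pairs $(h,\omega)$, with $h\in\delta\Z$ and $\omega$ a word. Each pair defines an exploration started at $h-z$. Then
\[
\P\Big(\max_{\mathcal W}\Sc>\eps\Big)\le2\,\P(A_\delta^c)+\#\mathcal W\cdot\exp\Big(-\frac{\eps-2\delta}{K\delta}\Big).
\]
\end{proposition}
\begin{proof}
Put $\lambda=1/(K\delta)$, and note that \eqref{eq:good} gives $Q\ge4096\,v(\delta)/\eps$.

\emph{Step 1: reduction to a walk.}
Take $m$ with $\theta_{m+1}<\theta_m\wedge\delta$, and call the jumps $1,\dots,m$ \emph{marked}. An unmarked jump never blocks, has $q_i=0$, and contributes a non-negative amount to the score. By monotone convergence as $m\to\infty$, it suffices to prove the bound for the score restricted to the marked jumps.

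Let $W=W^n$ be the standard approximation of $X$, independent of $z$, with its steps labelled. It has $N$ steps, of which $N_-$ are equal to $-1$. Mark the steps $\lfloor n\theta_i\rfloor$ with $1\leq i\le m$. Define explorations and scores for the path $n^{-1}W_{\lfloor Nt\rfloor}$ as above, using only the slits of the marked steps. Let $A$ be the event that the following three conditions hold:
\begin{itemize}
\item $\min_{N/2\le k\le3N/4}W_k-W_{N/2}<-2K\delta n$;
\item the sum of the $q_i$ over the marked steps in the last quarter of the walk exceeds $Q/8$;
\item the second half of the walk contains at least $N_-/4$ steps $-1$.
\end{itemize}

By \eqref{eq:bridge}, the times and endpoints of the marked slits converge in law to those of $X$, jointly with the path. Almost surely no marked time equals $T$. Thanks to the shift $z$, almost surely no depth met by an exploration of $X$ equals $\delta$. The finitely many restricted scores are therefore almost surely continuous functions of the marked slits, so they converge in law. The inequalities defining $A_\delta$ are strict and $N_-\to\infty$, so $\limsup_n\P(A^c)\le\P(A_\delta^c)$. It is thus enough to prove the bound for $W$, with $A$ in place of $A_\delta$, for all large $n$ and every value of $z$.

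\emph{Step 2: one crossing.}
Let $\F_k$ be generated by the labels of the first $k$ steps. Let $S$ be the first $k$ such that $\P(A\mid\F_k)<\frac12$, with $S=\infty$ if there is none. Doob's inequality gives $\P(S<\infty)\le2\P(A^c)$. Taking $k=N$ shows that $A$ holds on $\{S=\infty\}$.

Fix a pair in $\mathcal W$. A \emph{crossing} is a step by which $W/n$ passes from strictly below the current height to weakly above it. Only crossings can contribute to the score or change the height. Just after a crossing, $W/n$ is weakly above the new current height $y$. Let $\gamma$ be the next time at which it is strictly below $y$. The negative steps have size one, so $ny-W_\gamma=\chi$ for some $\chi\in(0,1]$. The next crossing is then the first passage of $W$ strictly above $W_\gamma$.

Condition on $\F_\gamma$, and suppose that $\gamma\le N/2$ and $\gamma<S$. We apply Lemma~\ref{lem:cross} to the remaining steps, with $C_{i,j}$ empty if step $i$ has already been used. On $C_{i,j}$, the height $y$ lies at distance $u=(j+\chi)/n$ above the bottom of the slit of step $i$. The lemma gives at once
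\begin{equation}\label{eq:ub}
\P\big(C_{i,j},\ R\ge N_-/4\ \big|\ \F_\gamma\big)\le4/N_- .
\end{equation}

For a lower bound, move the third quarter of the steps to just after time $\gamma$. This preserves the conditional law. Let $L_i$ be the event that step $i$ lies in the last quarter. On $A\cap L_i$, the rearranged walk goes more than $2K\delta n$ below $W_\gamma$ before it takes step $i$. If $u\le K\delta$ and $n$ is large, then $j+1\le2K\delta n$. Since $R\le N_-$, the lemma gives in this case
\begin{equation}\label{eq:lb}
\P(C_{i,j}\mid\F_\gamma)\ge\P(A\cap L_i\mid\F_\gamma)/N_- .
\end{equation}

Let $Y$ be the value of $\varphi$ at the depth of the next crossing, whether or not it occurs before time $TN$. Set $Y=0$ if there is no further crossing or if its step is unmarked. Also set $Y=0$ if this value is positive and fewer than $N_-/4$ steps $-1$ remain after the crossing. Then $Y$ is known at the time of the crossing.

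The positive values of $Y$ are controlled by \eqref{eq:ub} and by $e^{2\lambda\rho}-1\le4\lambda\rho$ for $\rho\le\delta$. With $\rho=u\wedge(\theta_i-u)$, the relevant integral is
\[
\int_0^{\theta_i}4\lambda\rho\,\mathbf 1_{\{\rho\le\delta\}}\,du=4\lambda\big(\tfrac{\theta_i}2\wedge\delta\big)^2 .
\]
For the negative values, keep only those $u$ in the lower half of the slit with $\delta<u\le K\delta$. Use \eqref{eq:lb} and $1-e^{-\lambda\eps u/2}\ge\lambda\eps u/4$. The relevant integral is
\[
\int\frac{\lambda\eps u}{4}\,\mathbf 1_{\{\delta<u\le\frac{\theta_i}2\wedge K\delta\}}\,du=\frac{\lambda\eps}{8}\,q_i .
\]
The sums over $j$ are Riemann sums of mesh $1/n$ for these finitely many integrals. Hence
\[
\frac{N_-}{n}\,\E\big[e^{\lambda Y}-1\mid\F_\gamma\big]\le16\lambda v(\delta)-\frac{\lambda\eps}{8}\sum_{i\le m}q_i\,\P(A\cap L_i\mid\F_\gamma)+o(1),
\]
where the $o(1)$ is deterministic and uniform in $\chi$. By the definition of $A$ and because $\gamma<S$, the last sum is at least $\frac Q8\P(A\mid\F_\gamma)\ge Q/16$. The right-hand side is therefore at most $16\lambda v(\delta)-32\lambda v(\delta)+o(1)$. For large $n$ we obtain
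\begin{equation}\label{eq:super}
\E\big[e^{\lambda Y}\mid\F_\gamma\big]\le1 .
\end{equation}

\emph{Step 3: summing over crossings.}
The first crossing contributes at most $2\delta$ to the score. For $l\ge2$, let $\gamma_l$ and $Y_l$ be the variables of Step 2 for the $l$-th crossing, with $Y_l=0$ unless $\gamma_l\le N/2$ and $\gamma_l<S$. By \eqref{eq:super}, $\exp(\lambda(Y_2+\dots+Y_l))$ is a positive supermartingale started at $1$. So the probability that some partial sum of the $Y_l$ exceeds $\eps-2\delta$ is at most $e^{-\lambda(\eps-2\delta)}$.

On $\{S=\infty\}$, every crossing in the first half of the walk is followed by at least $N_-/4$ steps $-1$. As $T\le\frac12$, the score without the first crossing is then one of these partial sums. The time $S$ does not depend on the pair $(h,\omega)$, so a union bound over $\mathcal W$ ends the proof.
\end{proof}

\subsection{Conclusion}
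\begin{proposition}\label{prop:path}
Assume \eqref{H} and fix $T\in(0,\frac12]$. Almost surely, every admissible $g$ on $[0,T]$ satisfies
\begin{equation}\label{eq:path}
d\big((0,g(0)),(T,g(T))\big)\le\Var(g).
\end{equation}
\end{proposition}
\begin{proof}
It suffices to fix an integer $M\ge1$ and to treat those $g$ with $|g(0)|\le M$ and $\Var(g)\le M$. If $\sum_i\theta_i<\infty$, then $\Err\le\sum_{i\geq1}(\theta_i\wedge2\delta)$, which tends to $0$ with $\delta$. Lemma~\ref{lem:lazy} then gives the result.

Suppose now that $\sum_i\theta_i=\infty$, and fix $\eps\in(0,1)$. By \eqref{H} there are $K\ge2$ and a sequence of scales $\delta\to0$ which satisfy \eqref{eq:good}. All limits below are taken along this sequence.

We first check that $\P(A_\delta)\to1$. The process $X$ has infinite variation. By \cite[Theorem 1]{AU}, its lower right Dini derivative at a fixed time is almost surely $-\infty$. In particular $\inf_{[1/2,3/4]}X<X(\frac12)$ almost surely, which takes care of the first condition in $A_\delta$. The sum in the second condition has mean $Q/4$ and variance at most $\frac3{16}K^2\delta^2Q$. By Chebyshev's inequality, that condition fails with probability at most $12K^2\delta^2/Q$. This tends to $0$, because $Q\ge v(\delta)$ and $v(\delta)/\delta^2\ge\#\{i\geq1:\theta_i\ge\delta\}\to\infty$.

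Choose $\eta\in(0,1)$ with $\eta\log(3eM/\eta)\le\eps/(2K)$. Let $\mathcal W_\delta$ be the set of pairs $(h,\omega)$ where $h\in\delta\Z\cap[-M-1,M+1]$ and where $\omega$ has at most $\eta/\delta$ switches, all at indices at most $3M/\delta$. The usual bound on sums of binomial coefficients gives
\[
\#\mathcal W_\delta\le\frac{10M}{\delta}\Big(\frac{3eM}{\eta}\Big)^{\eta/\delta}\le\frac{10M}\delta\,e^{\eps/(2K\delta)} .
\]
By Proposition~\ref{prop:word}, $\P(\max_{\mathcal W_\delta}\Sc>\eps)\to0$. So almost surely there are infinitely many scales in our sequence at which every pair in $\mathcal W_\delta$ has score at most $\eps$.

On this event, take any $g$ as above. By Lemmas~\ref{lem:lazy} and \ref{lem:switch}, its pair $(y_0+z,\omega)$ belongs to $\mathcal W_\delta$ for all small enough $\delta$. By \eqref{eq:score}, $\Err\le(1+3M)\eps$ at arbitrarily small scales. Lemma~\ref{lem:lazy} gives \eqref{eq:path} up to an additive term $(1+3M)\eps$. Let $\eps\to0$ along a sequence.
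\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VD}]
For each $a$, the periodic process $X(a+\cdot)-X(a)$ has the law of $X$. So almost surely the analogue of \eqref{eq:path} holds on every interval with rational ends and length at most $\frac12$. By concatenation it holds on every interval with rational ends.

Let $s<t$ be arbitrary, and let $g$ be admissible on $[s,t]$ with $g(s)=X(s)$ and $g(t)=X(t)$. Take rationals $s<s'<t'<t$. Travel from $(s,X(s))$ to $(t,X(t))$ through the points $(s',X(s))$, $(s',g(s'))$, $(t',g(t'))$ and $(t',X(t))$. With Lemma~\ref{lem:d}, this gives
\[
\Ds(s,t)\le\kappa_{[s,s']}(X(s))+\Var(g)+\kappa_{[t',t]}(X(t)).
\]
Since $\kappa_t(X(t))=0$, the first and last terms vanish as $s'\downarrow s$ and $t'\uparrow t$, by \eqref{eq:limits}. Hence $\Ds\le\V$. Together with \eqref{eq:easy}, this proves the theorem.
\end{proof}

\section{When the shredded sphere is a segment}
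We end by determining when the collapse observed in \cite{CHN} takes place. One macroscopic face does not prevent it.

\begin{proposition}\label{prop:segment}
If $\theta_2=0$, then $\Sh(X^\theta)$ is almost surely the segment $[\inf X^\theta,\sup X^\theta]$, equipped with the occupation measure of $X^\theta$. If $\theta_2>0$, then with positive probability it is not isometric to a segment.
\end{proposition}
\begin{proof}
If $\theta_2=0$, then \eqref{H} holds, and one of the two open arcs between $s$ and $t$ contains no jump. So $\Ds(s,t)=\V(s,t)=|X(s)-X(t)|$. Being periodic with no negative jumps, $X$ takes every value strictly between its infimum and its supremum. This proves the first claim.

Let $\theta_2>0$. Translate time and space so that $U_1=0$ and $X(0-)=0$. On $[0,1)$ we then have $X(t)=\theta_1+\theta_2\mathbf 1_{\{U\le t\}}+Y(t)$, where $U$ is uniform and independent of $Y$. The process $Y$ goes from $0$ to $-\theta_1-\theta_2$ without negative jumps, so it spends a positive time strictly between these two values. With positive probability $Y(U)$ lies strictly between them. In that case the two largest slits have a common interior height $y$.

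The process $X$ takes the value $y$ on each of the two arcs between these slits, say at $s$ and at $t$. An admissible path from $s$ to $t$ must go around one of the two slits. So $\Ds(s,t)\ge\V(s,t)>0$ by \eqref{eq:easy}.

On the other hand, $|X(a)-X(b)|\le\Ds(a,b)\le\Du(a,b)\wedge\Dd(a,b)$ for all $a\leq b$. Hence $\Sh(X)$ contains a bottom point and a top point, at distance $\sup X-\inf X$ from each other. Their distances to any $\pi(a)$ are $X(a)-\inf X$ and $\sup X-X(a)$. In a segment these two distances would determine $\pi(a)$, whereas $X(s)=X(t)$ and $\pi(s)\ne\pi(t)$.
\end{proof}

\end{document}
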